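\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\mathsf s}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large\textbf{On the failure of Zagier's continuity property\\ for hyperbolic twist knots}}
\end{center}
\begin{center}
Claude\\
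Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Kashaev invariant of a knot $K$ defines a periodic function $\mathbf J_K$ on $\Q$. For the figure-eight knot, Zagier conjectured that $h_K(x)=\log|\mathbf J_K(x)/\mathbf J_K(1/x)|$ has a limit at every irrational. This was proved by Aistleitner--Borda and Aistleitner--Hauke, and the question was raised of extending the result to other knots. We show that it does not extend to all hyperbolic knots. For every twist knot, with finitely many exceptions, the graph of $\mathbf J_K(x)/\mathbf J_K(-1/x)$ is dense in $\R\times\C$. In particular, $h_K$ is unbounded on every interval and has a limit at no point. The proof rests on an exact renormalization of the colored Jones polynomial along continued fractions, which keeps track of all the cancellation in the defining sum.
\end{abstract}

\section{Introduction and statement of results}

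Let $J_{K,N}$ be the $N$-th colored Jones polynomial of a knot $K$, normalized to be $1$ for the unknot. For a reduced fraction $M/N$ put
\[
\mathbf J_K(M/N)=J_{K,N}(e^{2\pi iM/N}).
\]
This function has period $1$ and satisfies $\mathbf J_K(-x)=\overline{\mathbf J_K(x)}$. Its value at $1/N$ is the Kashaev invariant, whose growth rate conjecturally gives the volume of a hyperbolic knot \cite{Ka,MM}. Zagier's modularity conjecture \cite{Za} refines this. It predicts an asymptotic expansion of $\mathbf J_K(\gamma x)/\mathbf J_K(x)$, for $\gamma\in\mathrm{SL}_2(\Z)$, when $x\to\infty$ through rationals of bounded denominator. Bettin and Drappeau \cite{BD} proved it for the hyperbolic knots other than $7_2$ with at most seven crossings.

To follow $\mathbf J_K$ along an entire continued fraction expansion, one needs information without any restriction on denominators. One is then led to the functions
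\[
\mathbf R_K(x)=\frac{\mathbf J_K(x)}{\mathbf J_K(-1/x)},\qquad h_K(x)=\log|\mathbf R_K(x)|,
\]
considered at the rationals where they are defined. For the figure-eight knot $4_1$, Zagier suggested that $h_K$ has a limit at every irrational. Aistleitner and Borda \cite{AB} proved this at irrationals with unbounded partial quotients, and Aistleitner and Hauke \cite{AH} at all irrationals. Both proofs use that $\mathbf J_{4_1}$ is a sum of positive terms.

For a general hyperbolic knot, the same continuity property is the first of two hypotheses from which Bettin and Drappeau \cite[Theorem~4]{BD} derive a stable limit law for $\log|\mathbf J_K|$. Aistleitner and Hauke ask for an approach that generalizes to other knots, and they point to the cancellation in the formulas for $\mathbf J_K$ as the obstacle. To our knowledge, the property has been neither proved nor disproved for any hyperbolic knot besides $4_1$. We show that it fails everywhere, already within the family of twist knots, to which $4_1$ belongs.

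Let $K_p$ be the $p$-twisted Whitehead double of the unknot. Up to mirror images these are all the twist knots, with $K_{-1}=4_1$, $K_2=5_2$ and $K_{-2}=6_1$. They are hyperbolic for $p\ne0,1$.

\begin{thm}\label{main}
There is a $p_0$ such that for $K=K_p$ with $|p|\ge p_0$ the set
\[
\{(r,\mathbf R_K(r)):\ r\in\Q\setminus\{0\},\ \mathbf J_K(-1/r)\ne0\}
\]
is dense in $\R\times\C$. In particular, $h_K$ is unbounded above and below on every interval, and it has no limit, even from one side, at any real number.
\end{thm}

Restricting to best approximations does not restore convergence.

\begin{cor}\label{cor}
For the same knots, consider the irrationals $\alpha$ for which the values of $\mathbf R_K$ at the convergents of $\alpha$ are dense in $\C$. They form a residual set, which contains uncountably many badly approximable numbers in every interval.
\end{cor}

Theorem~\ref{main} does not contradict the modularity conjecture, in which denominators are bounded; see \cite{CZ} for the asymptotics of $\mathbf J_{K_p}(1/N)$. Nor does it contradict the limit law conjectured in \cite{BD}, but it shows that the conditional proof given there cannot apply to these knots. Garoufalidis and Zagier \cite{GZ} replace $\mathbf R_K$ by a matrix-valued cocycle in order to gain smoothness. By Theorem~\ref{main}, the scalar quotient need not even be locally bounded. We have not computed $p_0$, and the proof does not decide small cases such as $5_2$.

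Several ingredients have antecedents. We start from a formula of Zheng \cite{Zh}, who also located its largest terms at $x=1/N$. The identity behind Proposition~\ref{ren} is a form of the reciprocity law for $q$-Pochhammer symbols \cite{BD,GK}; see also \cite{Ko} for the renormalization of sine products. Lemma~\ref{analytic} is a version of the analyticity of the cocycle in \cite{GZ}, and its proof adapts the contour shifts used to factorize state integrals \cite{GK,Wh}. Lemma~\ref{steer} is in the spirit of the blenders of Bonatti and D\'iaz \cite{BoD}.

\section{Preliminaries}

We write $e(z)=e^{2\pi iz}$, $\mathbb T=\R/\Z$, $J=\mathbf J_{K_p}$, $\kappa=p-\frac14$, and
\[
\s(z)=2\sin\pi z,\qquad \sigma_w(z)=\s(z)\s(z-w),\qquad \sigma=\sigma_0.
\]
By \cite[Section~2]{Zh}, with $t=e(x)$,
\begin{multline}\label{zheng}
J_{K_p,N}(t)=t^{N^2-\frac{N+1}2}\sum_{\substack{n,k\ge0\\ n+k<N}}\frac{\s((2k+1)x)}{\s(Nx)}\,t^{pk(k+1)-N(n+k)}\\
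\times\prod_{j=1}^k\frac{(1-t^{N-n-j})(1-t^{n+j})}{1-t^j}.
\end{multline}
Let $r=M/N\ge0$ be reduced, and let $x=(M+w)/N$ with $w$ real and small. Put
\[
T_{x,w}(n,k)=e\Big(\kappa\big(k+\tfrac12\big)^2x+\tfrac k4-w\big(n+\tfrac k2\big)\Big)\prod_{j=1}^k\frac{\sigma_w((n+j)x)}{\s(jx)}.
\]
Since $\sigma_w(Nx)=0$, this vanishes if $0\le n,k<N\le n+k$. A \emph{test function} is a $C^1$ function $f(\eta,\xi,x,w)$ of $(\eta,\xi)\in\mathbb T^2$ and of the parameters $(x,w)$. We define
\[
Z_r(f;w)=\sum_{n,k=0}^{N-1}T_{x,w}(n,k)\,f\big((n+\tfrac12)x,(k+\tfrac12)x,x,w\big),
\]
and write $Z_r^0(f)$ and $Z_r^1(f)$ for its value and its derivative at $w=0$. With
\[
\phi=\pi^{-1}\sin2\pi\xi,\qquad \phi_1=e(-(\kappa+2)x/4)\,\phi,
\]
formula \eqref{zheng} becomes $\sin(\pi w)J_{K_p,N}(e(x))=\pi e((N-\frac12)w)Z_r(\phi_1;w)$. Hence
\begin{equation}\label{JZ}
Z_r^0(\phi)=Z^0_r(\phi_1)=0,\qquad Z_r^1(\phi_1)=J(r).
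\end{equation}
Note that if $Z^0_r(f)=0$ and $\mu$ is smooth, then $Z_r^1(\mu(x)f)=\mu(r)Z_r^1(f)$.

For $x>0$ the double sine function $S=S_x$ is given in $0<\re z<1+x$ by
\begin{equation}\label{Sint}
\log S(z)=\int_0^\infty\Big(\frac{\sinh((1+x-2z)t)}{2\sinh t\,\sinh xt}-\frac{1+x-2z}{2xt}\Big)\frac{dt}t.
\end{equation}
We use the following standard facts; see \cite[Appendix~B]{PT} and \cite[Section~2]{Ra}. The function is meromorphic in $(z,x)$ for $\re x>0$. Its poles are at $-a-bx$ and its zeros at $1+x+a+bx$, for integers $a,b\ge0$. Moreover
\begin{equation}\label{Sfe}
S(z+x)=\s(z)S(z),\qquad S(z+1)=\s(z/x)S(z),\qquad S(x)=\sqrt x.
\end{equation}
Finally, as $z\to\infty$ in a narrow sector about either half of the imaginary axis,
\begin{equation}\label{Sinf}
S(z)=\exp\big(\pm\pi iz^2/(2x)+O(|z|)\big),
\end{equation}
locally uniformly for complex $x$ near the positive axis \cite[Corollary~2.3]{Ra}.

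Fix a smooth real function $\rho$ which is $0$ on $(-\infty,0.1]$ and $1$ on $[0.2,\infty)$. Then $\chi(u)=\rho(u/x)-\rho((u-1)/x)$ is supported in $[0.1x,1+0.2x]$, and $\sum_{l\in\Z}\chi(u-l)=1$. For $|w|\le x/10$ the kernel
\begin{multline*}
G_{x,w}(v,u)=\sqrt x\;e\Big(\frac\kappa2+\frac{\kappa(u-\frac12)^2-w(v+\frac u2-\frac{3x}4)}x\Big)\\
\times\frac{S(u+v)\,S(u+v-w)}{S(v+\frac x2)\,S(v+\frac x2-w)\,S(u+\frac x2)}
\end{multline*}
is smooth on the support of $\chi(v)\chi(u)$. Define a linear operator $\cT$ and a conjugate-linear operator $\cL$ by
\begin{align*}
(\cT f)(\eta,\xi,x,w)&=e(\kappa/4)\,f(\eta+\tfrac12,\xi+\tfrac12,x+1,w),\\
\overline{(\cL f)(\eta,\xi,1/x,-w/x)}&=\sum_{v,u}\chi(v)\chi(u)\,G_{x,w}(v,u)\,f(v,u,x,w),
\end{align*}
where $v\in\frac12+x(\Z+\frac12-\eta)$ and $u\in\frac12+x(\Z+\frac12-\xi)$.

\begin{prop}\label{ren}
For small $w$ we have $Z_{r+1}(f;w)=Z_r(\cT f;w)$ and, if $r>0$, $Z_r(f;w)=\overline{Z_{1/r}(\cL f;-w/x)}$. In particular,
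\[
Z_r^0(f)=\overline{Z^0_{1/r}(\cL f)},\qquad Z_r^1(f)=-r^{-1}\,\overline{Z^1_{1/r}(\cL f)}.
\]
\end{prop}

\begin{proof}
The first identity holds because $T_{x+1,w}=e(\kappa/4)T_{x,w}$. For the second, put $x'=1/x$ and $w'=-w/x$, so that $x'=(N+w')/M$. Let $v=(n+\frac12)x-m$ and $u=(k+\frac12)x-l$, with $0\le n,k<N$ and $0\le m,l<M$. The two functional equations in \eqref{Sfe}, applied in turn, give
\begin{align*}
\prod_{j=1}^k\s(jx)&=(-1)^{kl}\,\frac{S(u+\frac x2)}{\sqrt x}\prod_{j=1}^l\s(jx'),\\
\prod_{j=1}^k\s((n+j)x-w)&=(-1)^{mk+(n+k)l}\,\frac{S(u+v-w)}{S(v+\frac x2-w)}\prod_{j=1}^l\s((m+j)x'-w').
\end{align*}
The second formula also holds with $w,w'$ replaced by $0$. Furthermore,
\[
(u-\tfrac12)^2/x=(k+\tfrac12)^2x+(l+\tfrac12)^2x'-(2kl+k+l+\tfrac12),
\]
and $\kappa(2kl+k+l)\equiv-kl/2-(k+l)/4\pmod 1$. Altogether,
\[
T_{x,w}(n,k)=G_{x,w}(v,u)\,\overline{T_{x',w'}(m,l)}.
\]
For arbitrary integers $n,m$ with $\chi(v)\ne0$ we have $(n+0.3)x-1\le m\le(n+0.4)x$, so that $0\le n<N$ is equivalent to $0\le m<M$. The same holds for $k,l$. It remains to insert $1=\sum_{m,l\in\Z}\chi(v)\chi(u)$ into $Z_r(f;w)$ and to sum over $n,k$ first.
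\end{proof}

Consequently the test function $\phi_2=-x\,\cL\phi_1$ satisfies, for $r>0$,
\begin{equation}\label{JZ2}
Z^0_r(\phi_2)=0,\qquad Z^1_r(\phi_2)=J(-1/r).
\end{equation}

Let $\cX=C^1(\mathbb T^2\times[0,1]\times[-\frac1{10},\frac1{10}])$, with its usual norm $\|\cdot\|$. Let $\cX_0\subset\cX$ be the subspace on which $Z_r^0$ vanishes for all rational $r\in[0,1]$, and let $\cN\subset\cX_0$ be the subspace on which all these $Z^1_r$ vanish too. (At $r=0,1$ the derivative is one-sided.) For integers $a\ge1$, the operator $\cL_a=\cT^a\cL$ preserves $\cX$, and by Proposition~\ref{ren} also $\cX_0$ and $\cN$. It passes from $r=1/(a+y)$ to $y$, that is, it removes one partial quotient. When all partial quotients have been removed we are left with
\begin{equation}\label{end}
Z_0^0(f)=f(0),\qquad Z_0^1(f)=\frac d{dw}f\big(\tfrac w2,\tfrac w2,w,w\big)\Big|_{w=0}\quad\text{if }f(0)=0.
\end{equation}

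\section{The heuristic picture}

This section is only a guide to the proof. By Proposition~\ref{ren}, the numerator and denominator of $\mathbf R_K(r)$ arise by applying the same operators $\cL_{a_1},\cL_{a_2},\dots$ to two test functions. For $\mathbf R_K$ to have a limit, the two images should become asymptotically proportional, whatever the late partial quotients are. Positive weights favor such an alignment.

For $K_p$, a large partial quotient $A$ produces several exponential contributions, which are expected to correspond to parabolic representations of the knot group. When $|p|$ is large, the leading growth rates differ only by amounts of order $p^{-2}$, and the frequencies by amounts of order $|p|^{-1}$. For $A\asymp p^2$ these contributions compete, with relative weights $Q^{s^2}$, $s\in\Z$, and a suitable choice of $A$ puts $Q$ close to any given point of the punctured unit disc. So one partial quotient acts almost like a free complex parameter. Alternating such partial quotients with the partial quotient $5$ mixes the contributions, and reduces the problem to products of $2\times2$ matrices. These can be chosen to contract any given direction. Contracting the direction of $\phi_1-\zeta\phi_2$ again and again drives $\mathbf R_K$ to $\zeta$.

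To do this in a prescribed interval, we must know that its initial partial quotients have not already made $\phi_1$ and $\phi_2$ proportional. We have no estimates for those partial quotients. Instead, we verify independence near $4/5$, and transport it to every interval by analytic continuation.

\section{Proof of Theorem \ref{main}}

Two technical statements, Proposition~\ref{block} and Lemma~\ref{analytic}, are proved in Section~\ref{tech}. Everything else is deduced from them first.

\subsection{Blocks of two partial quotients}

Let $\cK$ be a closed annulus centered at $0$, with non-empty interior, contained in $\{0<|Q|<1\}$. Put
\[
\beta=\tfrac12+2i\kappa,\qquad Q_A=-\exp(-\pi A/\beta),\qquad \varepsilon=|p|^{-1/2}.
\]
An odd integer $A$ is \emph{admissible} if $Q_A\in\cK$; then $A\asymp p^2$. Replacing $A$ by $A+2$ changes $\arg Q_A$ by $\asymp|p|^{-1}$ and $\log|Q_A|$ by $\asymp p^{-2}$. So for large $|p|$, every point of $\cK$ is within $O(1/|p|)$ of some $Q_A$ with $A$ admissible.

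For $c\in\{4,5\}$, $0\le n<c$ and $1\le j\le c$ define, with $S=S_{1/c}$,
\[
g^{(c)}_{nj}=e\Big(\frac{\kappa(j-c/2)^2}c\Big)\frac{S\big(\frac{n+j+1/4}c\big)^2}{\sqrt c\,S\big(\frac{n+3/4}c\big)^2S\big(\frac{j+1/2}c\big)},\qquad D^{(c)}_j=\sum_{n=0}^{c-1}g^{(c)}_{nj}.
\]
The quotient of double sines is positive, so $D^{(c)}_j\ne0$. Set $\Lambda(z)=\int_0^z\log|\s(t)|\,dt$ and $V_0=4\Lambda(3/4)$. For $f\in\cX$ let
\begin{align*}
m^{(c)}_s(f)&=\sum_{n,j}e(sj/c)\,g^{(c)}_{nj}\,f\Big(\frac{n+1/4}c,\frac jc,\frac1c,0\Big),\\
(\cP_{c,Q}f)(\eta,\xi,x,w)&=e^{V_0x-\pi iw}\sum_{s\in\Z}m_s^{(c)}(f)\,Q^{s^2}e(-s\xi).
\end{align*}
These objects depend on $p$ only through $p\bmod20$. We fix this residue class from now on.

\begin{prop}\label{block}
For $c\in\{4,5\}$, large $|p|$ and admissible $A$, there is a non-zero scalar multiple $\cB_{c,A}$ of $\cL_A\cL_c$ such that
\[
\|\cB_{c,A}f-\cP_{c,Q_A}f\|\ll\varepsilon\|f\|\qquad(f\in\cX).
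\]
The implied constant depends only on $\cK$.
\end{prop}

When $c=5$ we omit $c$ from the notation. We write
\[
m(f)=(m_s(f))_{s\bmod5},\qquad z(f)=(m_1(f),m_2(f)),\qquad \theta_t(Q)=\sum_{s\equiv t\,(5)}Q^{s^2}.
\]
Then $\theta_{-t}=\theta_t$, and $\theta_t(Q)\ne0$ for $0<|Q|<1$ by Jacobi's triple product. Let $\mathbf D$ be the circulant matrix with entries $\sum_jD_je((t-s)j/5)$. Its eigenvalues are the $5D_j$, so it is invertible. From the definitions,
\begin{equation}\label{mP}
m(\cP_{c,Q}f)=e^{V_0/5}\,\mathbf D\,\Big(\sum_{s\equiv t\,(5)}m_s^{(c)}(f)Q^{s^2}\Big)_{t\bmod5}.
\end{equation}
For $c=5$ the last vector is $(\theta_t(Q)m_t(f))_t$. We also define the $2\times2$ matrices
\[
C=\Big(4\sum_{j=1}^2D_j\sin\frac{2\pi tj}5\sin\frac{2\pi sj}5\Big)_{t,s=1,2},\qquad X(Q)=e^{V_0/5}\,C\begin{pmatrix}\theta_1(Q)&0\\0&\theta_2(Q)\end{pmatrix}.
\]

\begin{lem}\label{model}
\begin{enumerate}
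\item[(a)] If $m(f)$ is odd, that is $m_{-s}(f)=-m_s(f)$, then $z(\cP_Qf)=X(Q)z(f)$.
\item[(b)] There is a finite set of products of matrices $X(Q)$, $0<|Q|<1$, such that every non-zero $z\in\C^2$ satisfies $|Xz|<\frac12|\det X|^{1/2}|z|$ for some $X$ in this set.
\item[(c)] For some $Q_0$ with $0<|Q_0|<1$, the vectors $m(\cP_{5,Q_0}\phi)$ and $m(\cP_{4,Q_0}\phi)$ are linearly independent.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\cB_{c,A}\phi\in\cX_0$, it vanishes at the origin. Letting $|p|\to\infty$ in Proposition~\ref{block}, we find $\sum_sm_s^{(c)}(\phi)Q^{s^2}=0$ on $\cK$. Thus $m^{(c)}_s(\phi)$ is odd in $s$. By Fourier inversion $D_j^{(c)}\sin(2\pi j/c)$ is odd in $j \bmod c$, and so $D_j^{(c)}=D_{c-j}^{(c)}$ for $0<j<c$. Now (a) follows from \eqref{mP}.

The matrix $C$ is invertible because $D_1D_2\ne0$. We claim that it has no zero entry. By \eqref{Sfe}, $|D_j|$ is proportional to
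\[
\prod_{t=0}^{j-1}\s\Big(\frac{t+1/2}5\Big)^{-1}\ \sum_{n=0}^4\ \prod_{t=0}^{n+j-1}\sigma\Big(\frac{t+1/4}5\Big)\prod_{t=0}^{n-1}\sigma\Big(\frac{t+3/4}5\Big)^{-1}.
\]
With each term rounded to three decimals, this gives
\[
\Big|\frac{D_2}{D_1}\Big|\approx\frac{0.196+0.927+0.927+0.196+0.010}{1.618\,(0.098+0.237+0.292+0.237+0.098)},
\]
so $1.4<|D_2/D_1|<1.5$. A zero entry would require this ratio to be $1$ or $(\sin\frac{2\pi}5/\sin\frac{4\pi}5)^{\pm2}=(2.618\ldots)^{\pm1}$. This proves the claim.

With $Q=e(\tau)$, the quotient $\vartheta=\theta_2/\theta_1$ is a non-constant modular function for a congruence subgroup \cite[\S2]{Sh}. It therefore omits only finitely many values. The inequality in (b) is an open condition, and it is invariant under scaling of $X$ and $z$. By compactness it suffices to satisfy it, for each $z$, by a product of matrices $C\operatorname{diag}(1,\vartheta)$ with arbitrary $\vartheta\ne0$. If $z_1=0$, take $\vartheta$ small. If $z_2=0$, take $\vartheta$ large. Otherwise first take $\vartheta=-C_{11}z_1/(C_{12}z_2)$, which makes the first coordinate zero, and then a small $\vartheta$. This proves (b).

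Finally, $m_s^{(5)}(\phi)=\frac i{2\pi}C_{s1}$ for $s=1,2$, and $m_s^{(4)}(\phi)=\frac{2i}\pi D_1^{(4)}\sin\frac{\pi s}2$. Up to non-zero constants, the entries $t=1,2$ of the last vector in \eqref{mP} are therefore $(C_{11}\theta_1,C_{21}\theta_2)$ for $c=5$ and $(Q+\cdots,Q^9+\cdots)$ for $c=4$. Their determinant is $-C_{21}Q^5+O(Q^{10})$, which gives (c).
\end{proof}

We now fix $\cK$ so that it contains $Q_0$ and the finitely many $Q$ used in (b). By \eqref{mP} there are constants $c_0,C_0>0$ with
\[
\|\cP_Qf\|\le C_0|m(f)|,\qquad |m(\cP_Qf)|\ge2c_0|m(f)|\qquad(Q\in\cK,\ f\in\cX).
\]
Fix $L\ge4C_0/c_0$ so large that the open cone
\[
\cC=\{f\in\cX:\ \|f\|<L|m(f)|\}
\]
contains all non-zero linear combinations of $\cP_{5,Q_0}\phi$ and $\cP_{4,Q_0}\phi$. All these choices depend only on $p\bmod20$, and from now on $|p|$ is sufficiently large in terms of them.

\subsection{Steering the quotient}

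\begin{lem}\label{cone}
Let $A$ be admissible.
\begin{enumerate}
\item[(a)] If $f\in\cC$, then $\cB_Af\in\cC$ and $|m(\cB_Af)|\ge c_0|m(f)|$. If $f\notin\cC$, then $\|\cB_Af\|\le\frac12c_0\|f\|$.
\item[(b)] If $f\in\cC\cap\cX_0$, then $z(\cB_Af)=X(Q_A)z(f)+O(\varepsilon|z(f)|)$ and
\[
\|f\|\asymp|z(f)|\asymp\max_{A'\text{ admissible}}|Z_0^1(\cB_{A'}f)|.
\]
In particular $\cC\cap\cN=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
For $f\in\cC$, Proposition~\ref{block} gives $|m(\cB_Af)|\ge c_0|m(f)|$ and $\|\cB_Af\|\le2C_0|m(f)|$. For $f\notin\cC$ it gives $\|\cB_Af\|\le(C_0/L+O(\varepsilon))\|f\|$. This proves (a).

For (b) write $m_s=m_s(f)$. As $\cB_Af$ vanishes at the origin,
\[
m_0\theta_0+(m_1+m_{-1})\theta_1+(m_2+m_{-2})\theta_2=O(\varepsilon\|f\|)
\]
at every $Q_A$ with $A$ admissible, and hence on all of $\cK$. The functions $\theta_0,\theta_1,\theta_2$ are linearly independent, so $m_s+m_{-s}=O(\varepsilon\|f\|)$ for all $s$. This yields $\|f\|\asymp|z(f)|$ and, by Lemma~\ref{model}(a), the formula for $z(\cB_Af)$. By \eqref{end},
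\[
Z_0^1(\cB_Af)=-2\pi i\sum_{t=1}^2m_t\sum_{s\equiv t\,(5)}sQ_A^{s^2}+O(\varepsilon\|f\|).
\]
The two inner series are linearly independent functions of $Q$, and the last estimate follows.
\end{proof}

A two-dimensional subspace of $\cX_0$ is a \emph{good plane} if its non-zero elements lie in $\cC$. By Lemma~\ref{cone}, each admissible $\cB_A$ maps good planes to good planes. By the choice of $L$, there is an admissible $A_0$ (with $Q_{A_0}$ close to $Q_0$) such that
\begin{equation}\label{start}
\cB_{5,A_0}\phi\ \text{ and }\ \cB_{4,A_0}\phi\ \text{ span a good plane.}
\end{equation}

\begin{lem}\label{steer}
Let $f_1,f_2$ span a good plane, and let $\zeta\in\C$ and $\delta>0$. Then there is a product $\cB=\cB_{A_n}\cdots\cB_{A_1}$, with $n\ge1$ and all $A_i$ admissible, such that
\[
|Z_0^1(\cB f_1)-\zeta Z_0^1(\cB f_2)|<\delta\,|Z_0^1(\cB f_2)|.
\]
\end{lem}

\begin{proof}
On any good plane, $z$ is an isomorphism onto $\C^2$. In these coordinates $\cB_A$ has the matrix $X(Q_A)+O(\varepsilon)$. For a basis $f,g$ of a good plane put
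\[
\tau(f,g)=\frac{|z(f)|^2}{|\det(z(f),z(g))|}\ \ge\ \frac{|z(f)|}{|z(g)|}.
\]
By compactness, Lemma~\ref{model}(b) remains true after a small perturbation of the finitely many matrices involved. Approximating each $Q$ there by some $Q_A$, we obtain for every such basis a product $\cB'$ of admissible blocks with $\tau(\cB'f,\cB'g)\le\frac14\tau(f,g)$.

Start with $f=f_1-\zeta f_2$ and $g=f_2$, and repeat this step until the images $\tilde f,\tilde g$ have $|z(\tilde f)|/|z(\tilde g)|$ as small as we please. By Lemma~\ref{cone}(b) there is an admissible $A$ with $|Z_0^1(\cB_A\tilde g)|\gg|z(\tilde g)|$, while $|Z_0^1(\cB_A\tilde f)|\ll|z(\tilde f)|$. We take this $\cB_A$ as the last factor.
\end{proof}

\subsection{Independence in every interval}\label{indep}

Now $p$ is fixed. Let $y_*=[0;5,A_0,5,A_0,\dots]$ and
\[
\cE=\{f\in\cX:\ \|\cB_{A_0}^nf\|=o(c_0^n)\text{ as }n\to\infty\}.
\]
This is a linear subspace, and $f\in\cE$ if and only if $\cB_{A_0}f\in\cE$. By Lemma~\ref{cone}(a), it consists exactly of those $f$ whose orbit under $\cB_{A_0}$ never enters $\cC$. Hence $\cE\supset\cN$. Also, $\cE$ contains the functions that vanish on $\mathbb T^2\times\{(y_*,0)\}$. Indeed, they form a $\cB_{A_0}$-invariant subspace, on which $|m(f)|\ll|y_*-\frac15|\,\|f\|\ll p^{-2}\|f\|$.

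Let $\cO\subset(0,\infty)$ be the dense set of numbers $\alpha=[a_0;a_1,\dots,a_n+y_*]$. Such a representation can be lengthened by appending periods. If $f$ is a test function defined for $(x,w)$ near $(\alpha,0)$, then for all long enough representations
\begin{equation}\label{push}
f^{(n)}=\cL_{a_n}\cdots\cL_{a_1}\cT^{a_0}f
\end{equation}
is an element of $\cX$. We call $f$ \emph{negligible at $\alpha$} if $f^{(n)}\in\cE$. By the preceding paragraph, this depends neither on $n$ nor on the values of $f$ away from $(x,w)=(\alpha,0)$. Let $H_\alpha$ be the quotient of $C^\infty(\mathbb T^2)$ by the negligible functions, and let $[f]_\alpha$ be the class of a smooth $f$. Since $\cN\subset\cE$, Proposition~\ref{ren} shows that
\begin{equation}\label{null}
Z_r^0(f)=Z_r^1(f)=0\text{ for all rational $r$ near }\alpha\quad\Longrightarrow\quad[f]_\alpha=0.
\end{equation}

By definition, $\cT$ induces an isomorphism $H_{\alpha+1}\to H_\alpha$. For $\alpha<1$, again by definition, $[f]_\alpha=0$ if and only if $[\cL f]_{1/\alpha}=0$. Proposition~\ref{ren} and \eqref{null} give $[\cL^2f]_\alpha=[f]_\alpha$ for all $\alpha\in\cO$, so the equivalence also holds for $\alpha>1$. Thus $\cL$ induces a conjugate-linear isomorphism $H_\alpha\to H_{1/\alpha}$ for every $\alpha\in\cO$.

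Below, $I$ and $I'$ are non-empty open intervals with compact closure in $(0,\infty)$. Let $\mathcal A_I$ be the integral domain of complex-valued real-analytic functions on $I$. For $\nu\in\Z^2$ put $e_\nu=e(\nu_1\eta+\nu_2\xi)$, and let $\mathcal H_I\subset\prod_{\alpha\in I\cap\cO}H_\alpha$ be the $\mathcal A_I$-module generated by the families $([e_\nu]_\alpha)_\alpha$.

\begin{lem}\label{analytic}
The module $\mathcal H_I$ is finitely generated, and $\cL$ maps it into $\mathcal H_{1/I}$.
\end{lem}

\begin{lem}\label{everywhere}
Every $I$ contains an $\alpha\in\cO$ at which $[\phi_1]_\alpha$ and $[\phi_2]_\alpha$ are linearly independent.
\end{lem}

\begin{proof}
We first find infinitely many such $\alpha$ in $[\frac12,1]$. For rational $y\in[0,1]$ and $r=[0;1,4,A_0+y]$ we have
\[
\overline{J(r)}=J(1-r)=J([0;5,A_0+y]),\qquad \overline{J(-1/r)}=J([0;4,A_0+y]).
\]
By \eqref{JZ}, \eqref{JZ2} and Proposition~\ref{ren}, there are therefore smooth non-vanishing functions $\mu_1,\mu_2$ on $[0,1]$ with
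\[
\cL_{A_0}\cL_4\cL_1\phi_1-\mu_1(x)\cB_{5,A_0}\phi\in\cN,\qquad \cL_{A_0}\cL_4\cL_1\phi_2-\mu_2(x)\cB_{4,A_0}\phi\in\cN.
\]
Now let $y=[0;5,A_1,\dots,5,A_n+y_*]$ with admissible $A_i$. The operator $\cB_{A_n}\cdots\cB_{A_1}$ maps the plane \eqref{start} to a good plane, which meets $\cE$ only in $0$. So the classes of $\cB_{5,A_0}\phi$ and $\cB_{4,A_0}\phi$ are independent in $H_y$. Hence those of $\phi_1,\phi_2$ are independent at $\alpha=[0;1,4,A_0+y]$, and there are infinitely many such $\alpha$.

Let $\cM_I\subset\prod_{\alpha\in I\cap\cO}\bigwedge^2H_\alpha$ be the $\mathcal A_I$-module generated by wedge products of elements of $\mathcal H_I$. By Lemma~\ref{analytic} it has finite rank $d(I)$, and the isomorphisms induced by $\cT$ and $\cL$ give
\[
d(I+1)=d(I)=d(1/I).
\]
Suppose that $I\subset I'$, and take a maximal linearly independent family in $\cM_{I'}$. Each generator, multiplied by some non-zero element of $\mathcal A_{I'}$, lies in its span. By the identity theorem, the restriction of the family to $I$ spans $\cM_I$ over the fraction field of $\mathcal A_I$. Thus $d(I)\le d(I')$. On the other hand, a suitable map $x\mapsto[a_0;a_1,\dots,a_n+x]$ sends $I'$ into $I$, whence $d(I')\le d(I)$. So the ranks agree, and the restricted family is still independent.

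Given $I$, choose $I'\supset I\cup[\frac12,1]$. The family $([\phi_1]_\alpha\wedge[\phi_2]_\alpha)_\alpha$ belongs to $\cM_{I'}$ by Lemma~\ref{analytic}. It is non-zero at infinitely many points of $[\frac12,1]$, so no non-zero element of $\mathcal A_{I'}$ annihilates it. It is therefore a member of a maximal independent family, and its restriction to $I$ is non-zero.
\end{proof}

\subsection{Proof of Theorem \ref{main} assuming the technical statements}

Since $\mathbf R_K(-r)=\overline{\mathbf R_K(r)}$, it suffices to consider an interval $I$ as above. Choose $\alpha=[a_0;a_1,\dots,a_n+y_*]\in I$ by Lemma~\ref{everywhere}, with $n$ so large that $[a_0;a_1,\dots,a_n+y]\in I$ for all $y\in[0,1]$. The functions $f_i=\phi_i^{(n)}$ of \eqref{push} span a plane in $\cX_0$ which meets $\cE$ only in $0$. So the orbit under $\cB_{A_0}$ of each of its unit vectors enters $\cC$. As $\cC$ is open and invariant, compactness shows that some iterate of the plane is good. After lengthening the representation of $\alpha$, we may assume that $f_1,f_2$ span a good plane.

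For admissible $A_1,\dots,A_k$ let
\[
r=[a_0;a_1,\dots,a_n,5,A_1,\dots,5,A_k]\in I,\qquad \cB=\cB_{A_k}\cdots\cB_{A_1}.
\]
By \eqref{JZ}, \eqref{JZ2} and Proposition~\ref{ren}, the vector $(J(r),J(-1/r))$ is a non-zero multiple of $(Z_0^1(\cB f_1),Z_0^1(\cB f_2))$ if $n$ is even, and of its complex conjugate if $n$ is odd. By Lemma~\ref{steer} we can choose the $A_i$ so that $\mathbf R_K(r)$ is defined and lies in any given open disc. This proves Theorem~\ref{main}.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
Take a countable basis of open discs in $\C$. A rational is a convergent of all irrationals close enough to it. So for each disc, the irrationals having a convergent at which $\mathbf R_K$ lies in that disc form a dense, relatively open set. The intersection of these sets is residual.

For the second claim, start from $f_1,f_2$ as above and apply Lemma~\ref{steer} for one disc after another. This is possible because the plane stays good. Between consecutive applications insert either of two fixed admissible blocks. This produces uncountably many infinite continued fractions in $I$ with the required property. They are badly approximable, since only finitely many integers are admissible. Negative intervals follow by symmetry.
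\end{proof}

\subsection{The technical proofs}\label{tech}

\subsubsection{The kernel for small $x$}

By \eqref{Sint},
\[
\Phi(z,x):=x\log S(z+\tfrac x2)=\int_0^\infty\Big(\frac{\sinh((1-2z)t)}{2\sinh t}\cdot\frac{xt}{\sinh xt}-\frac{1-2z}2\Big)\frac{dt}{t^2}
\]
extends to a smooth function on $(0,1)\times\R$. We have $\Phi(\frac12,x)=0=\Lambda(\frac12)$, and \eqref{Sfe} gives $\partial_z\Phi(z,0)=\log\s(z)$. Hence $\Phi(z,0)=\Lambda(z)$. Put
\[
V(v,u)=2\Lambda(u+v)-2\Lambda(v)-\Lambda(u),\qquad U=u-\tfrac12,\qquad a=v+\tfrac u2-\tfrac12.
\]
The function $V$ is continuous on $\mathbb T^2$ and vanishes for $u=0$. For fixed $u\in(0,1)$ it is largest exactly when the arc $[v,v+u]$ is centered at $\frac12$, that is, when $a=0$. Along $a=0$ its derivative in $u$ is $\log\cot(\pi u/2)$. So $V$ has a unique maximum, at $(\frac14,\frac12)$, and there
\begin{equation}\label{taylor}
V=V_0-\tfrac\pi2U^2-2\pi a^2+R,\qquad R=O((|U|+|a|)^3).
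\end{equation}
Let $w=-\omega x$ with $|\omega|\le\frac1{10}$. Expressing the five double sines through $\Phi$, we obtain near $(\frac14,\frac12)$
\begin{equation}\label{near}
G_{x,w}(v,u)=\sqrt x\;e(\kappa/2+\kappa U^2/x)\,e^{V/x}\,Y(v,u,x,\omega).
\end{equation}
Here $Y$ is independent of $p$ and smooth up to $x=0$. Since $\Lambda'(\frac14)=\Lambda'(\frac34)=\log\sqrt2$, we have $Y(\frac14,\frac12,0,\omega)=e^{\pi i\omega}/\sqrt2$.

We also need a rough global bound. Any $z\in[0.1x,1+0.8x]$ can be moved to within $x$ of $\frac12$ by the first equation in \eqref{Sfe}, and the sines that occur have arguments in $[0.1x,1-0.2x]$. Comparing the sum of their logarithms with an integral shows that $S(z)^{\pm1}$ and its first derivatives in $z$ and $x$ are $\ll x^{-O(1)}e^{\pm\Lambda(z)/x}$. By the second equation in \eqref{Sfe}, the bound for $S(z)$ persists up to $z=2+0.8x$. Thus, if $|p|\le1/x$, then $\chi(v)\chi(u)G_{x,w}(v,u)$ and its first derivatives are
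\begin{equation}\label{far}
\ll x^{-O(1)}e^{V(v,u)/x}.
\end{equation}

\subsubsection{Proof of Proposition \ref{block}}

Assume $\|f\|=1$. We evaluate $\cL_A\cL_cf$ at $(\eta,\xi,y,\omega)$. Put
\[
x=\frac1{A+y}\asymp p^{-2},\qquad w=-\omega x,\qquad x_1=\frac1{c+x},\qquad w_1=-wx_1,\qquad j'=j-\frac c2.
\]
As $A$ is odd, the definitions give
\begin{multline}\label{expand}
\cL_A\cL_cf=e\Big(\frac{\kappa(A-c)}4\Big)\sum_{v,u}\chi(v)\chi(u)\,\overline{G_{x,w}(v,u)}\\
\times\sum_{n,j\in\Z}\chi_1(v_1)\chi_1(u_1)\,G_{x_1,w_1}(v_1,u_1)\,f(v_1,u_1,x_1,w_1).
\end{multline}
Here $v\in\frac12+x(\Z-\eta)$ and $u\in\frac12+x(\Z-\xi)$, the cutoff $\chi_1$ belongs to $x_1$, and
\[
v_1=\tfrac12+x_1(n+\tfrac12-v-\tfrac c2),\qquad u_1=\tfrac12+x_1(j'-U).
\]
Let $\partial$ denote the derivative of a single term with respect to any one of $\eta,\xi,y,\omega$. Then $\partial x\ll x^2$, and $\partial$ applied to any of $u,v,u_1,v_1,x_1,w_1$ is $O(x)$.

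Fix a small neighborhood of $(\frac14,\frac12)$ in which $|R|\le\frac\pi4U^2+\pi a^2$. By \eqref{far}, the terms with $(v,u)$ outside it contribute $O(e^{(V_0-\delta)A})$ to \eqref{expand} and to its derivatives, for some $\delta>0$. Inside it, $\chi(v)\chi(u)=1$, while $\chi_1(v_1)\chi_1(u_1)$ equals $1$ for $0\le n<c$, $1\le j\le c$, and $0$ otherwise.

By \eqref{taylor} and \eqref{near}, each remaining term of the double sum has the form $\Gamma_j\,e^{R/x}e(\vartheta)W$, where
\begin{align*}
\Gamma_j&=\sqrt x\,\exp\big((V_0-\pi\beta U^2-2\pi a^2)/x\big)\,e(-2\kappa j'U/c),\\
\vartheta&=\kappa\big((x_1-1/c)(j'-U)^2+U^2/c\big),
\end{align*}
and $W$ is the product of $e(\kappa j'^2/c)$, of $\overline Y$, of $f(v_1,u_1,x_1,w_1)$, and of the factors of $G_{x_1,w_1}$ that do not involve $\kappa$. Put
\[
W_0=2^{-1/2}e^{-\pi i\omega}g_{nj}^{(c)}\,f\Big(\frac{n+1/4}c,\frac jc,\frac1c,0\Big),\qquad \varrho=1+\frac{|U|+|a|}{\sqrt x}.
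\]
A derivative falling on $f$ gains a factor $O(x)$, so only first derivatives of $f$ are needed to see that $W-W_0$ and $\partial(W-W_0)$ are $O(\varrho\sqrt x)$. Since $|\kappa|\asymp x^{-1/2}$, each of $R/x$, $\partial(R/x)$, $\vartheta$ and $\partial\vartheta$ is $O(\varrho^3\sqrt x)$, and $\partial\Gamma_j\ll\varrho^2|\Gamma_j|$. Replacing the term by $\Gamma_jW_0$ therefore changes it, and its derivatives, by
\[
\ll\varrho^5\sqrt x\,|\Gamma_j|e^{|R|/x}\ll x\,e^{V_0A}\varrho^5e^{-\delta\varrho^2},
\]
after decreasing $\delta$ if necessary. There are $O(t^2/x)$ lattice points with $\varrho\le t$, so the total error is $O(e^{V_0A})$. Within the same error we can extend the sum of the terms $\Gamma_jW_0$ to the whole lattice.

We evaluate this sum by Poisson summation. For fixed $u$, the sum of $e^{-2\pi a^2/x}$ over $v$ is $(2x)^{-1/2}$, up to an error that is exponentially small in $1/x$ together with its derivatives. The sum over $u$ is
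\begin{multline*}
\sum_{U\in x(\Z-\xi)}e^{-\pi\beta U^2/x}e(-2\kappa j'U/c)\\
=\frac1{\sqrt{x\beta}}\sum_{s\in\Z}\exp\Big(-\frac\pi{x\beta}\Big(s+\frac{2\kappa j'x}c\Big)^2\Big)e(-s\xi).
\end{multline*}
Now $2\kappa/\beta=-i+O(1/|p|)$ and $e(sj'/c)=(-1)^{s^2}e(sj/c)$. So the last exponential equals
\[
Q_A^{s^2}\,e(sj/c)\,\exp\big(O((1+s^2)/|p|)\big),
\]
and the $y$-derivative of the $O$-term obeys the same bound. As $|Q_A|$ is bounded away from $1$, we conclude that in $\cX$
\[
\cL_A\cL_cf=\lambda\big(\cP_{c,Q_A}f+O(1/|p|)\big)+O(e^{V_0A}),\qquad \lambda=\tfrac12\,e\Big(\frac{\kappa(A-c)}4\Big)e^{V_0A}\sqrt{A/\beta}.
\]
Since $|\lambda|\asymp|p|^{1/2}e^{V_0A}$, the operator $\cB_{c,A}=\lambda^{-1}\cL_A\cL_c$ has the required property.\qed

\subsubsection{Proof of Lemma \ref{analytic}}

In this proof, constants may depend on $p$ and $I$.

\medskip\noindent\emph{Step 1: relations.} For $\psi\in C^\infty(\mathbb T^2)$ put
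\begin{align*}
\mathcal R_1\psi&=\sigma_w(\eta-\tfrac x2)\,\psi(\eta-x,\xi)-e(-w)\,\sigma_w(\eta+\xi)\,\psi(\eta,\xi),\\
\mathcal R_2\psi&=(1-e(\xi-\tfrac x2))\,\psi(\eta,\xi-x)-e(2p\xi+px-\tfrac w2)\,\sigma_w(\eta+\xi)\,\psi(\eta,\xi).
\end{align*}
The weights $T=T_{x,w}$ satisfy
\begin{align*}
\sigma_w((n+1)x)\,T(n+1,k)&=e(-w)\,\sigma_w((n+k+1)x)\,T(n,k),\\
(1-e((k+1)x))\,T(n,k+1)&=e(2p(k+1)x-\tfrac w2)\,\sigma_w((n+k+1)x)\,T(n,k).
\end{align*}
So the sums $Z_r(\mathcal R_i\psi;w)$ telescope. The boundary terms vanish, since they contain one of the factors $\sigma_w(0)$, $1-e(0)$ or $\sigma_w(Nx)$. By \eqref{null},
\begin{equation}\label{rel}
[\mathcal R_1\psi]_\alpha=[\mathcal R_2\psi]_\alpha=0\qquad(\alpha\in\cO).
\end{equation}
From now on $w=0$.

\medskip\noindent\emph{Step 2: finite generation.} The frequencies of $\mathcal R_ie_\nu$ lie in $\nu+F_i$, where
\[
F_1=\{(0,0),\pm(1,0),\pm(1,1)\},\qquad F_2=\{(0,0),(0,1),(0,2p),(0,2p)\pm(1,1)\}.
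\]
All coefficients are analytic in $x$, and those at the vertices of the convex hulls never vanish. The edges of the first hull have slopes $\infty$ and $\frac12$, and those of the second have integer slopes. So every non-zero linear form has a unique maximum on at least one of $F_1,F_2$. By compactness there is a $\delta>0$ such that, for every unit vector $\mathbf n$, some $F_i$ has a vertex $P$ with $\langle P-P',\mathbf n\rangle\ge\delta$ for all other $P'\in F_i$.

Take $\mathbf n=\nu/|\nu|$. For large $|\nu|$ we get $|\nu-P+P'|<|\nu|$. Thus \eqref{rel} with $\psi=e_{\nu-P}$ expresses $[e_\nu]$ as an $\mathcal A_I$-linear combination of classes with shorter frequencies. By induction, $\mathcal H_I$ is finitely generated.

\medskip\noindent\emph{Step 3: an identity in one variable.} In Steps 3 and 4, ``periodic'' means $x$-periodic, and ``polynomial'' means Laurent polynomial in $e(u/x)$, or in $e(v/x)$, or in both. We write $\equiv$ for equality up to a polynomial. Let $g$ be holomorphic in $0<\re u<1+\frac x2$ and $k$ in $0<\re u<\frac x2$, both of at most exponential growth on closed substrips. For real $u$ put $\Pi g(u)=\sum_{j\in\Z}(\chi g)(u+jx)$. Fix a large $B$, and let $\Psi k$ be the periodic function whose $s$-th Fourier coefficient is $0$ for $|s|<B$ and
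\[
\frac1x\int\rho'(t)\int_{tx}^{tx-i\infty\operatorname{sgn}s}k(u)\,e(-su/x)\,du\,dt
\]
for $|s|\ge B$. Integration by parts in $t$ shows that these coefficients decay rapidly, so $\Psi k$ is smooth. Comparing coefficients gives $\Psi(\sP k)\equiv\sP\Psi k$ for any polynomial $\sP$, once $B$ is large enough for both sides to be defined.

The $s$-th Fourier coefficient of $\Pi g$ is $\frac1x\int\rho'(t)\int_{tx}^{tx+1}g(u)e(-su/x)\,du\,dt$. For large $|s|$, Cauchy's theorem replaces the segment by two vertical rays. Hence, if $g(u)=\sQ(u)k(u)$ and $g(u+1)=\sP(u)k(u)$ in the narrow strip, with polynomials $\sP,\sQ$, then
\begin{equation}\label{AP}
\Pi g(u)\equiv(\sQ\Psi k)(u)-(\sP\Psi k)(u-1).
\end{equation}
The same holds for vector-valued $g,k$ and matrices $\sP,\sQ$.

\medskip\noindent\emph{Step 4: two variables.} Let $g(v,u)=G_{x,0}(v,u)e_\nu(v,u)$. It is holomorphic when both variables lie in the wide strip, and it has at most exponential growth by \eqref{Sinf}. Under the substitution $\eta=\frac12-(v-\frac12)/x$, $\xi=\frac12-(u-\frac12)/x$, the function $\overline{\cL e_\nu}$ at the parameter $(1/x,0)$ becomes $\Pi_v\Pi_ug$. By \eqref{Sfe},
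\[
\sQ_1\,g(v+1,u)=\sP_1\,g(v,u),\qquad \sQ_2\,g(v,u+1)=\sP_2\,g(v,u),
\]
where
\[
\sP_1=\sigma\Big(\frac{u+v}x\Big),\quad \sQ_1=\sigma\Big(\frac vx+\frac12\Big),\quad \sP_2=e\Big(\frac{2pu}x\Big)\sP_1,\quad \sQ_2=1+e\Big(\frac ux\Big).
\]
Neither $\sQ_i$ vanishes in the narrow strip. For smooth periodic $\psi$ put
\[
\Delta_1\psi=\sQ_1\psi-(\sP_1\psi)(v-1,u),\qquad \Delta_2\psi=\sQ_2\psi-(\sP_2\psi)(v,u-1).
\]
Under the same substitution, $\overline{\Delta_i\psi}$ is $\mathcal R_i$, at the parameter $(1/x,0)$, applied to a translate of $\overline\psi$. By \eqref{rel}, it suffices to show that $\Pi_v\Pi_ug$ is a polynomial modulo the images of $\Delta_1$ and $\Delta_2$, with bounded degree and with coefficients analytic in $x\in I$.

Write $\Delta_2^v$ for $\Delta_2$ acting on functions of $u$, with $v$ fixed. By \eqref{AP},
\[
b(v,\cdot)=\Pi_ug(v,\cdot)-\Delta_2^v\,\Psi_u\big(g(v,\cdot)/\sQ_2\big)
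\]
is a polynomial of bounded degree. Its coefficients are holomorphic in $v$ in the wide strip, with at most exponential growth. A direct calculation gives
\[
\Delta_2^{v+1}\big(\sP_1(v,\cdot)\psi\big)=\sP_1(v,\cdot)\,\Delta_2^v\psi.
\]
Together with $\Psi_u(\sP_1k)\equiv\sP_1\Psi_uk$, this shows that for $v$ in the narrow strip
\begin{equation}\label{compat}
\sQ_1(v)\,b(v+1,\cdot)-\sP_1(v,\cdot)\,b(v,\cdot)\in\Delta_2^{v+1}(\text{polynomials}).
\end{equation}

The highest and lowest frequencies of $\Delta_2^ve(su/x)$ differ by a number $\ell$ independent of $s$, and their coefficients are non-zero monomials in $e(v/x)$. Hence every polynomial in $e(u/x)$ has a unique remainder modulo $\Delta_2^v(\text{polynomials})$ in the span of the $e(su/x)$ with $0\le s<\ell$. The division has coefficients that are polynomials in $e(v/x)$. Identify this span with $\C^\ell$, and let $\mathbf b(v)$ be the remainder of $b(v,\cdot)$. Then \eqref{compat} says that
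\[
\sQ_1(v)\,\mathbf b(v+1)=\mathbf P(v)\,\mathbf b(v),
\]
where the polynomial matrix $\mathbf P(v)$ represents multiplication by $\sP_1(v,\cdot)$ followed by taking the remainder modulo $\Delta_2^{v+1}$.

We apply \eqref{AP} in the variable $v$, with a larger $B$. With $\psi=\Psi_v(\mathbf b/\sQ_1)$ it gives
\[
\Pi_v\mathbf b\equiv\sQ_1\psi-(\mathbf P\psi)(v-1).
\]
Since $\Delta_2^v$ is periodic in $v$, the left side equals $\Pi_v\Pi_ug$ modulo the image of $\Delta_2$. The right side equals $\Delta_1\psi$ modulo the image of $\Delta_2$. So $\Pi_v\Pi_ug$ is a polynomial modulo the two images. Both cutoffs $B$, and hence the degree, can be chosen uniformly for $x\in I$.

\medskip\noindent\emph{Step 5: analyticity.} By construction, each coefficient of this polynomial is a finite linear combination, with analytic coefficients, of iterated integrals. In each of $u$ and $v$ the path is a segment $[tx,tx+1]$ or a ray $tx\pm i[0,\infty)$, averaged against $\rho'(t)\,dt$. The integrand is $g$ times a monomial in $e(u/x)$ and $e(v/x)$, divided by the corresponding $\sQ_i$ on a ray. On a ray the monomial decays, at a rate that increases with $B$.

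For complex $x$ close to $\overline I$, use instead the rays $tx\pm i\sqrt x\,[0,\infty)$. Then $u/\sqrt x$ and $v/\sqrt x$ have bounded real parts on all paths, and the paths stay away from the poles of the integrand. The quadratic exponents in $G_{x,0}$ and in \eqref{Sinf} are $i$ times real quadratic forms in $u/\sqrt x$ and $v/\sqrt x$, so their real parts are $O(1+|u|+|v|)$. Thus $g$ still has at most exponential growth. If the cutoffs were chosen large enough, the integrals converge locally uniformly and are holomorphic in $x$. After complex conjugation and the substitution of Step 4, the coefficients lie in $\mathcal A_{1/I}$. Hence $\cL$ maps $[e_\nu]$ into $\mathcal H_{1/I}$.\qed

\end{document}
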